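\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\one{{\mathbf 1}}
\newcommand\bk{{\mathbf k}}
\newcommand\sltwor{{\rm SL}(2,\RR)}
\DeclareMathOperator\sys{Sys}
\DeclareMathOperator\area{Area}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\ex{ex}

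\begin{document}

\title{The Lagrange spectrum of translation surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange spectrum of a connected component of a stratum of translation surfaces has minimum $\sqrt5\,d$, where $2\pi d$ is the total cone angle. We prove that for the principal strata and the hyperelliptic components it contains the half-line $[\sqrt5\,d+C,+\infty)$, with $C$ independent of the genus. We also prove that any component in which every zero carries a small part of the total angle contains an $\sltwor$-orbit closure whose spectrum is exactly a half-line, starting at $(1+o(1))\sqrt5\,d$. In particular the minimum of the spectrum of an orbit closure need not be isolated, and Moreira's theorem on the continuity of the Hausdorff dimension does not extend to orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

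The classical \emph{Lagrange spectrum} $\cL$ is the set of finite values of
$$
\limsup_{q,p\to\infty}\frac1{q|q\alpha-p|},\qquad \alpha\in\RR .
$$
It records how deep the bounded geodesics of the modular surface eventually go into the cusp, and it has three regimes (see \cite{CF}). It starts at \emph{Hurwitz's constant} $\sqrt5$ and is discrete below $3$. It contains a half-line, \emph{Hall's ray} \cite{Hall}, whose origin $4.5278\ldots$ was found by Freiman. In between it has a fractal structure, and Moreira \cite{Moreira} proved that $t\mapsto\dim_H(\cL\cap(-\infty,t))$ is continuous.

Hubert, Marchese and Ulcigrai \cite{HMU} attached a Lagrange spectrum to every closed $\sltwor$-invariant locus of translation surfaces. They proved that it is closed, and that it has a Hall ray if the locus contains a square-tiled surface. Artigiani, Marchese and Ulcigrai \cite{AMU} extended the latter result to Veech surfaces. Boshernitzan and Delecroix \cite{BD} computed the minimum for the components of strata and showed that it is isolated. Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} analyzed the bottom of the spectrum of one square-tiled surface of genus two, the orbit B7. They found an isolated minimum followed by infinitely many gaps, and they asked whether the Hausdorff dimension jumps at the second value. Matheus \cite{Matheus} showed that the dimension is continuous on that part of the spectrum. All these results agree, in broad lines, with the classical picture.

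The aim of this paper is to show that the picture changes in large genus. Let $2\pi d$ be the total cone angle of the surfaces in a stratum, so that the minimum of the spectrum is $\sqrt5\,d$. A square-tiled surface with $d$ squares, all of whose corners are singular, has spectrum $d\cL$. This gives a Hall ray starting at $4.53\,d$, which is the best bound we know of in the literature. Such rescaled copies of $\cL$ contribute only countably many values below $3d$. We prove that for the principal strata and the hyperelliptic components Hall's ray starts within a \emph{bounded distance} of the minimum. This determines these spectra outside a window whose length does not depend on the genus. For a much larger class of strata we get the weaker asymptotic $(1+o(1))\sqrt5\,d$, together with a stronger qualitative statement: the ray is the \emph{whole} spectrum of an orbit closure. For these orbit closures the first two regimes are absent, and the dimension jumps from $0$ to $1$.

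Dynamical Lagrange spectra that are half-lines were recently found by Kleinbock \cite{Kleinbock} for diagonal flows on lattices of dimension at least three; see also \cite{CWZ}. Those flows have neutral directions, whereas the Teichm\"uller flow is hyperbolic on compact invariant sets, and our mechanisms are different.

Both of our constructions start from a closed geodesic of golden slope. In the first one the surface is a long chain. The staircase moves of Delecroix and Ulcigrai \cite{DU}, which extend the induction of Ferenczi and Zamboni, then act on the periods as a random walk with relaxation time of order $d^2$. A Dehn twist in a short cylinder raises the Lagrange value by a bounded amount, and its influence fades so slowly that sparse sequences of twists fill intervals. The last step is reminiscent of the blenders of Bonatti and D\'iaz \cite{BoD}. In the second construction the surface covers a torus, and all branch points but one are torsion points. They force a lower bound on the spectrum, and the remaining point moves in a thin set and produces all the larger values. Here we use Hall's argument, in the spirit of its inhomogeneous versions \cite{CMP1,CMP2}.

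\subsection*{Definitions and main results}

Let $\cH(k_1,\dots,k_r)$ be the stratum of holomorphic $1$-forms with zeros of orders $k_i\geq1$, and set
$$
d:=\sum_{i=1}^r(k_i+1).
$$
The \emph{principal stratum} in genus $g\geq2$ is $\cH(1,\dots,1)$, for which $d=4g-4$. The \emph{hyperelliptic components} lie in $\cH(2g-2)$ and $\cH(g-1,g-1)$, for which $d=2g-1$ and $d=2g$ respectively (see \cite{KZ}). Let $\sys(X)$ be the length of a shortest saddle connection of $X$, and let $g_t={\rm diag}(e^t,e^{-t})$. We do not normalize the area, and we set
$$
L(X):=\limsup_{t\to+\infty}\frac{2\area(X)}{\sys(g_tX)^2}.
$$
The \emph{Lagrange spectrum} $\cL(\cM)$ of a closed invariant locus $\cM$ is the set of finite values of $L$ on $\cM$. It is a closed set \cite[Theorem 1.5]{HMU}. If $\cC$ is a connected component of a stratum, then $\min\cL(\cC)=\sqrt5\,d$ and this point is isolated \cite{BD}.

\begin{theorem}\label{thmA}
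There exists an absolute constant $C$ such that, if $\cC$ is a principal stratum or a hyperelliptic component in any genus $g\geq2$, then
$$
[\sqrt5\,d+C,+\infty)\subset\cL(\cC)\subset[\sqrt5\,d,+\infty).
$$
\end{theorem}

The second inclusion is the result of \cite{BD}. Since the minimum is isolated, $C$ cannot be $0$.

\begin{theorem}\label{thmB}
There exist absolute constants $\delta,C>0$ with the following property. Let $\cC$ be any connected component of $\cH(k_1,\dots,k_r)$, and assume that $\kappa:=\max_i(k_i+1)\leq\delta d$. Then $\cC$ contains an $\sltwor$-orbit closure $\cM$ such that
$$
\cL(\cM)=[t_0,+\infty),\qquad\textrm{where}\quad t_0\leq\sqrt5\,d\,\big(1+C(\kappa/d)^{1/31}\big).
$$
In particular $\cL(\cC)$ contains this half-line.
\end{theorem}

\begin{corollary}
In every sufficiently large genus there is an orbit closure $\cM$ such that $\cL(\cM)$ has no gaps, its minimum is not isolated, and $t\mapsto\dim_H(\cL(\cM)\cap(-\infty,t))$ jumps from $0$ to $1$ at the minimum.
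\end{corollary}

The Corollary is Theorem \ref{thmB} for the principal strata. Apart from the hyperelliptic ones, components with a zero carrying a definite proportion of the total angle are not covered by our results. We leave the following problems open.

\begin{conjecture}
Theorem \ref{thmA} holds for all connected components of all strata.
\end{conjecture}

\begin{question}
Can $t\mapsto\dim_H(\cL(\cC)\cap(-\infty,t))$ be discontinuous when $\cC$ is a full component of a stratum?
\end{question}

\subsection*{Structure of the rest of the paper}

In \S~\ref{sec:formula} we express $L(X)$ in terms of staircase moves, and we compute the effect of the two kinds of moves that we use. In \S~\ref{sec:chains} we introduce golden chains, give the two examples behind Theorem \ref{thmA}, and describe their slowest mode. Theorem \ref{thmA} is proved in \S~\ref{sec:proofA}. Theorem \ref{thmB} is proved in \S~\ref{sec:proofB}, which depends only on \S~\ref{sec:products}.

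\section{A formula in terms of staircase moves}\label{sec:formula}

\subsection{Products of periods}\label{sec:products}

We call $|x|$, $|y|$ and $\pr(v):=|xy|$ the \emph{width}, the \emph{height} and the \emph{product} of a vector $v=(x,y)$. For a closed discrete set $D\subset\RR^2$, let $\sys(D)$ be the least length of a non-zero vector of $D$. If $D$ does not meet the vertical axis, then
\begin{equation}\label{eq:vorobets}
\liminf_{t\to+\infty}\tfrac12\sys(g_tD)^2=\liminf_{v\in D,\ |y|\to\infty}\pr(v).
\end{equation}
This is Vorobets' identity (see \cite[Proposition 1.1]{HMU}). It holds because $|g_tv|^2\geq2\pr(v)$, with equality when $e^{2t}=|y/x|$, and because vectors of $D$ whose widths tend to zero have heights tending to infinity.

Let $\varphi=(1+\sqrt5)/2$ and let $\alpha\mapsto\alpha'$ be the conjugation of $\ZZ[\varphi]$. The \emph{golden lattice}
$$
\Delta:=\{(\alpha,\alpha')\,;\ \alpha\in\ZZ[\varphi]\}
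$$
has covolume $\sqrt5$, and its non-zero vectors have product at least $1$. The vectors $v_n:=((-\varphi)^{-n},\varphi^n)$ have product $1$ and satisfy $v_{n+2}=v_{n+1}+v_n$. Any two consecutive ones form a basis of $\Delta$.

\subsection{Quadrangulations}

We recall some notions from \cite{DU}. A \emph{quadrangulation} of a translation surface is a decomposition into quadrilaterals whose sides are saddle connections, alternately slanted to the left and to the right. Each quadrilateral has a bottom, a right, a top and a left vertex, and its \emph{diagonal} joins the bottom to the top. Each upward vertical separatrix starts in the bottom angle of exactly one quadrilateral.

A \emph{staircase} is a cyclic sequence of quadrilaterals, each glued to the next along a side of one given slant. If their diagonals all have this slant, then removing these sides and adding the diagonals gives a new quadrangulation. This is a \emph{staircase move}. In each quadrilateral of the staircase, one bottom side is replaced by the diagonal, which is higher and narrower.

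The next Lemma is essentially in \cite{DU}. We include a proof, since we also use it outside the hyperelliptic components.

\begin{lemma}\label{lem:formula}
Let $Q_0,Q_1,\dots$ be quadrangulations of $X$, each obtained from the previous one by staircase moves. Assume that the least height of a side of $Q_n$ tends to infinity. Then
$$
L(X)=\limsup_{n\to\infty}\ \max_{e\textrm{ side of }Q_n}\frac{\area(X)}{\pr(e)} .
$$
\end{lemma}

\begin{proof}
The bottom angles shrink to the vertical separatrices. A saddle connection starting strictly inside a bottom angle is higher than one of the two bottom sides, so $X$ has no vertical saddle connection and \eqref{eq:vorobets} applies.

Let $v$ be an upward saddle connection with bounded product and large height. It is almost vertical, so it lies strictly inside a bottom angle of $Q_n$ for some large $n$. Consider the move after which this ceases to be true, and in which a side $e$ is replaced by a diagonal $e'$. Either $v=e'$, or $v$ crosses the top side joining the endpoints of $e$ and $e'$. These endpoints lie in the same open quadrant, where $\log\pr$ is concave. Hence $\pr(v)\geq\min(\pr(e),\pr(e'))$, and the $\liminf$ in \eqref{eq:vorobets} can be computed on the sides.
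\end{proof}

\subsection{Deformations of golden origamis}\label{sec:golden}

A \emph{golden origami} is a connected covering $O$ of $\RR^2/\Delta$ branched only over the origin. We treat all preimages of the origin as singular points; in our examples they are true zeros. Let $d$ be the degree. For any $n$, the surface $O$ has a quadrangulation $Q_n$ by $d$ parallelograms spanned by $v_n$ and $v_{n+1}$. The sides with period $v_n$ are called \emph{old} and the others \emph{young}.

Let $H$ and $W$ be positive functions on the sides of $Q_n$. If a side $e$ has period $(x,y)$ in $O$, give it the new period $(W(e)x,H(e)y)$. The quadrilaterals close up if and only if $H$ and $W$ satisfy two separate systems of linear equations, and we then call them \emph{admissible}. The constant function $\one$ is admissible. An admissible pair defines a surface with a quadrangulation \emph{of type $Q_n$}, in which $\pr(e)=H(e)W(e)$. By convexity this surface lies in the same component as $O$. Cutting each quadrilateral into a bottom and a top triangle, we find that its area is
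$$
\cA(H,W):=\frac12\sum\big(\varphi\,H(e')W(e)+\varphi^{-1}H(e)W(e')\big).
$$
The sum is over all bottom and top corners, and $e$ and $e'$ are the old and the young side at the corner. Set
$$
\mu_+(H):=\cA(H,\one),\qquad\mu_-(W):=\cA(\one,W).
$$
Thus $\mu_+$ gives weight $\varphi$ to young sides and $\varphi^{-1}$ to old sides, and $\mu_-$ does the opposite. Both have total mass $\sqrt5\,d$.

\subsubsection{Golden moves}

One passes from $Q_n$ to $Q_{n+1}$ by staircase moves in all the cylinders of direction $v_{n+1}$. We call this a \emph{golden move}. The sides which are kept retain their values of $H$ and $W$. The height of a new side is half the sum of the heights of the four sides of the quadrilateral of $Q_n$ containing it. The width of a removed side is half the sum of the widths of the four sides of the quadrilateral of $Q_{n+1}$ containing it.

Therefore $H$ is transported \emph{forward}, and $W$ \emph{backward}, by an averaging operator with weights $\varphi^{-1}/2,\varphi^{-1}/2,\varphi^{-2}/2,\varphi^{-2}/2$. For $H$ the larger weights are on the young sides, and for $W$ on the old ones. We use these formulae to define the two operators on all functions, admissible or not. Since $1+\varphi^{-1}=\varphi$, they preserve $\mu_+$ and $\mu_-$ respectively.

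\subsubsection{Twists}

Let $Z$ be a cylinder of direction $v_1$, made of $\ell$ parallelograms of $Q_0$. Let $\chi$ be the indicator function of its $\ell$ old sides. Let $\gamma(H)$ be half the sum of $H$ over the $2\ell$ young sides of its parallelograms, counted with multiplicity. Then $\gamma(\one)=\ell$ and $\gamma(\chi)=0$.

A sequence of $\ell$ staircase moves in $Z$ is called a \emph{twist}. It transforms $Q_0$ into its image under a Dehn twist, which we identify with $Q_0$. It adds the period of the core curve to each old side of $Z$. So it transports $H$ forward and $W$ backward by
$$
J_+H:=H+\varphi\,\gamma(H)\chi,\qquad J_-W:=W+\varphi^{-1}\gamma(W)\chi .
$$
From the definition of $\cA$ we get, for any $k\geq0$,
\begin{equation}\label{eq:cost}
\cA(J_+^kH,W)=\cA(H,J_-^kW)=\cA(H,W)+k\,\gamma(H)\gamma(W).
\end{equation}

Consider any finite sequence of twists and golden moves. We may prescribe a positive admissible $H$ at its beginning and a positive admissible $W$ at its end. The transported functions are then positive and admissible. So each diagonal has the required slant, and the sequence of moves is realized on an actual surface. Moreover, every side $e$ which appears satisfies
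\begin{equation}\label{eq:lower}
\pr(e)\geq\min H\cdot\min W .
\end{equation}
For the sides which appear in the middle of a twist, this holds because heights increase and widths decrease along the moves. Finally, for fixed $H$, each $\pr(e)$ is a linear form in $W$ with non-negative coefficients, and symmetrically for fixed $W$.

\section{The formula for golden chains}\label{sec:chains}

A \emph{golden chain} is a golden origami $\tilde O$ of infinite degree, together with a finite cylinder $Z$ of direction $v_1$ and three affine homeomorphisms $\tau,\iota,\phi$ such that:
\begin{enumerate}
\item $\tau$ has derivative ${\rm Id}$ and has finitely many orbits on the set of parallelograms;
\item $\iota$ is an involution with derivative $\pm{\rm Id}$, with $\iota\tau\iota=\tau^{-1}$ and $\iota Z=Z$;
\item $\phi$ commutes with $\tau$ and $\iota$, and its derivative sends every $v_n$ to $v_{n+\nu}$, for some even $\nu>0$.
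\end{enumerate}
We set $O_m:=\tilde O/\tau^m$. Its degree $d$ is proportional to $m$. For $m$ large, $Z$ embeds in $O_m$.

\subsection{Description of two chains}\label{sec:examples}

\subsubsection{The hyperelliptic chain}

Label the parallelograms of each $Q_n$ by the vertical separatrices. Let $\pi_n$ be the permutation sending a parallelogram to the next one in direction $v_n$. A golden move gives $\pi_{n+2}=\pi_n\circ\pi_{n+1}$.

Take $\ZZ$ as the set of labels. Let $\pi_0=a$ exchange $2j-1$ and $2j$, and let $\pi_1=b$ exchange $2j$ and $2j+1$, for all $j$. The sequence $(\pi_n)$ is
$$
a,\ b,\ ab,\ bab,\ b,\ ba,\ a,\ b,\ \dots
$$
So there is an affine map $\phi$ with $\nu=6$ which preserves the labels. The maps $\tau(i)=i+2$ and $\iota(i)=1-i$ commute with $a$ and $b$, and they define automorphisms with derivative ${\rm Id}$. With $Z=\{0,1\}$ this is a golden chain.

The quotient $O_m/\iota$ is the usual staircase with $m$ parallelograms. On it $ab$ is an $m$-cycle and the commutator of $a$ and $b$ is $(ab)^2$. Hence for $m\geq3$ all vertices are zeros, and the surface lies in $\cH(2g-2)$ if $m=2g-1$, and in $\cH(g-1,g-1)$ if $m=2g$. The half-turns of the parallelograms define an involution, which fixes the $m$ centers and the midpoints of two sides. If $m$ is odd it also fixes the zero. In both cases we have found $2g+2$ fixed points, so the involution is hyperelliptic, and for $m$ even it exchanges the two zeros. Thus $O_m/\iota$ lies in the hyperelliptic component of total angle $2\pi m$.

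\subsubsection{The principal chain}

Glue four parallelograms spanned by $v_1$ and $v_3$, by the permutation $(1\,2\,3)$ in direction $v_1$ and by $(2\,3\,4)$ in direction $v_3$. The commutator is a product of two disjoint transpositions, so we get a golden origami $O\in\cH(1,1)$. Let $\alpha_1,\alpha_2$ be the core curves of lengths $3$ and $1$ in direction $v_1$, and let $\beta_1,\beta_2$ be those in direction $v_3$. With a suitable sign convention, their intersection numbers are
$$
\alpha_1\cdot\beta_1=2,\qquad\alpha_1\cdot\beta_2=\alpha_2\cdot\beta_1=1,\qquad\alpha_2\cdot\beta_2=0.
$$
Set $\alpha:=\alpha_1-3\alpha_2$ and $\beta:=\beta_1-3\beta_2$ in $H_1(O,\ZZ)$.

There is an affine multitwist which fixes $v_1$ and sends $v_3$ to $v_3+3v_1$. It twists once along $\alpha_1$ and three times along $\alpha_2$, so it fixes $\alpha$ and sends $\beta$ to $\beta-\alpha$. Similarly, the multitwist which fixes $v_3$ and sends $v_1$ to $v_1-3v_3$ fixes $\beta$ and sends $\alpha$ to $\alpha+\beta$. Let $\phi_0$ be the first map followed by the second. Since $v_{n+2}+v_{n-2}=3v_n$, its derivative sends $v_n$ to $-v_{n+4}$. In homology $\phi_0\alpha=\alpha+\beta$ and $\phi_0\beta=-\alpha$, so $\phi_0^6$ fixes $\alpha$.

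Let $\tilde O\to O$ be the unbranched $\ZZ$-covering defined by the intersection with $\alpha$, and let $\tau$ generate its deck group. It is connected because $\alpha\cdot\beta_2=1$. Since $\alpha\cdot\alpha_2=0$, the cylinder of $\alpha_2$ lifts to a cylinder $Z$ with $\ell=1$. The hyperelliptic involution of $O$ acts as $-1$ on homology, preserves the cylinder of $\alpha_2$ and commutes with $\phi_0$. So it has a lift $\iota$ satisfying (2). A lift $\psi$ of $\phi_0^6$ commutes with $\tau$, and $\iota\psi\iota=\tau^j\psi$ for some $j$. Then $\phi:=\tau^j\psi^2$ satisfies (3). The surface $O_m$ lies in the principal stratum of genus $m+1$, and all its vertices are zeros.

\subsection{The slow mode}

Fix a golden chain. Until the end of \S~\ref{sec:proofA}, the constants implied by $O(\cdot)$ and $\asymp$ depend only on the chain.

The map $\phi$ identifies $Q_\nu$ with $Q_0$. So $\nu$ golden moves define two averaging operators on the functions on the sides of $Q_0$: a forward one $B_+$ and a backward one $B_-$. A function is \emph{symmetric} if it is invariant under $\iota$. The operators $B_\pm$ and $J_\pm$ preserve symmetric functions. For a function $g$ on the sides in $O_m$, set $\|g\|=\max|g|$ and $\|g\|_1=\sum|g|$.

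\begin{lemma}\label{lem:slow}
Let $(B,\mu)$ be $(B_+,\mu_+)$ or $(B_-,\mu_-)$, and let $\bar g$ be the mean of $g$ with respect to $\mu$. Then $B^ng\to\bar g\one$ for every $g$ on $O_m$. Moreover, there is $c_0>0$ such that for $m$ large there exist a number $\rho=\exp(-(c_0+o(1))/m^2)$, a symmetric function $f$ and a linear form $\lambda$ with the following properties.
\begin{enumerate}
\item For symmetric $g$ and $n\geq m^2$ we have $\lambda(g)=O(\|g\|_1/m)$ and
$$
\|B^ng-\bar g\one-\rho^n\lambda(g)f\|=O\big(\rho^{3n}\|g\|_1/m\big).
$$
\item We have $\lambda(\one)=0$, $\lambda(f)=1$, and $\lambda(\chi)\asymp1/m$ is positive.
\item We have $\|f\|\leq2$ and $f\geq1/2$ on the sides of the parallelograms of $Z$. There is a side $e_0$ with $\chi(e_0)=0$ and $f(e_0)\leq-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Nagaev's perturbation method. For $|\theta|\leq\pi$, let $\cF_\theta$ be the space of complex functions on the sides in $\tilde O$ such that $g\circ\tau=e^{i\theta}g$. Restrict them to a finite fundamental domain $E$ containing the support of $\chi$. Then $B$ acts on $\cF_\theta$ by a matrix $B_\theta$ which is analytic in $\theta$.

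Give $\cF_\theta$ the norm $|\cdot|$ of $L^2(E,\mu)$. By Jensen's inequality, none of the $\nu$ averaging steps increases this norm. The first step decreases its square by at least a constant times $\sum|g(e)-g(e')|^2$, where the sum is over pairs of sides of a common parallelogram, modulo $\tau$. Since $\tilde O$ is connected, this sum is at least $c\,\theta^2|g|^2$, and for $\theta=0$ it is at least $c|g-\bar g\one|^2$. Here and below $c>0$ denotes various constants. Hence the spectral radius of $B_\theta$ is at most $1-c\theta^2$. The eigenvalue $1$ of $B_0$ is simple, and the others have smaller modulus. Decomposing functions on $O_m$ along the spaces $\cF_\theta$ gives the first claim.

It follows that for some $\theta_0>0$ we have
$$
B_\theta^n=\rho(\theta)^n\Pi_\theta+O(e^{-cn})\ \textrm{ if }|\theta|\leq\theta_0,\qquad B_\theta^n=O(e^{-cn})\ \textrm{ otherwise},
$$
where the eigenvalue $\rho(\theta)$ and the rank one projection $\Pi_\theta$ are analytic. Both $\iota$ and complex conjugation exchange $\cF_\theta$ with $\cF_{-\theta}$, so $\rho(\theta)$ is real and even. Thus $\log\rho(\theta)=-c_1\theta^2+O(\theta^4)$ with $c_1>0$. Reducing $\theta_0$, we may assume that $\log\rho(\theta)\leq-0.9\,c_1\theta^2$ for $|\theta|\leq\theta_0$.

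Set $\theta_j=2\pi j/m$ and $\rho=\rho(\theta_1)$. A function on $O_m$ decomposes as $g=\sum g_j$, with $g_j\in\cF_{\theta_j}$ and $\|g_j\|\leq\|g\|_1/m$. For $|j|\geq2$ and $|\theta_j|\leq\theta_0$ we have $\rho(\theta_j)\leq\rho^3e^{-cj^2/m^2}$. For $n\geq m^2$ we also have $me^{-cn}\leq\rho^{3n}$. Therefore
$$
B^ng=\bar g\one+\rho^n\Pi g+O(\rho^{3n}\|g\|_1/m),\qquad\Pi g:=\Pi_{\theta_1}g_1+\Pi_{-\theta_1}g_{-1}.
$$
The range of $\Pi$ is the sum of two complex lines exchanged by $\iota$, so $\Pi$ maps the symmetric functions into a line. Since $\Pi_\theta=\Pi_0+O(\theta)$, there is $c_2>0$ such that
$$
\Pi\chi(\tau^pe)=\frac{c_2}m\big(\cos(2\pi p/m)+O(1/m)\big)\qquad\textrm{for }e\in E,\ p\in\ZZ.
$$
The Lemma follows with $f:=(m/c_2)\Pi\chi$ and $\lambda$ defined by $\Pi g=\lambda(g)f$.
\end{proof}

\subsection{Homoclinic elements}

Let $\bk=(k_n)_{n\in\ZZ}$ be a finitely supported sequence of non-negative integers. Consider on $O_m$ the sequence of moves whose $n$-th \emph{block} consists of $k_n$ twists in $Z$ followed by $\nu$ golden moves. It is realized by the surface whose data at the beginning of the $n$-th block are given by
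\begin{equation}\label{eq:recursion}
H_{n+1}=B_+J_+^{k_n}H_n,\qquad W_n=J_-^{k_n}B_-W_{n+1},
\end{equation}
with $H_n=\one$ for $n\ll0$ and $W_n=\one$ for $n\gg0$. Its area is $\cA(H_n,W_n)$ for any $n$. Set
$$
M(\bk):=\sup_e\frac{\cA(H_0,W_0)}{\pr(e)},
$$
where $e$ runs over the sides appearing in all the blocks.

\begin{lemma}\label{lem:homoclinic}
The number $M(\bk)$ is a limit of values $L(X)$, where $X$ is a deformation of $O_m$ defined by a symmetric admissible pair $(H,W)$.
\end{lemma}

\begin{proof}
For $N$ large, repeat periodically the restriction of $\bk$ to $[-N,N)$. By the first claim of Lemma \ref{lem:slow}, the two matrices given by \eqref{eq:recursion} over one period have positive entries. Their Perron--Frobenius eigenvectors are limits of normalized iterates of $\one$, so they are admissible and symmetric. They define a surface $X_N$ which realizes the periodic sequence of moves. Since the area is constant, the products of the sides are periodic.

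By the same claim, the data $H_{-N}$ and $W_N$ of $X_N$, normalized to have mean $1$, tend to $\one$ as $N\to\infty$. All transport maps have non-negative coefficients. So the area and the products in the blocks $-N\leq n<N$ differ from those for $\bk$ by factors tending uniformly to $1$. Lemma \ref{lem:formula} gives $L(X_N)\to M(\bk)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:proofA}

The main technical result is the following.

\begin{proposition}\label{prop:dense}
For any golden chain there exists $C_0$ such that, for $m$ large, every $L\in[\sqrt5\,d+C_0,6d]$ is a limit of numbers $M(\bk)$.
\end{proposition}

Let $c_0,\rho,f,\lambda$ be given by Lemma \ref{lem:slow} for $B_-$. Fix a constant $C_1\geq1$ and an integer $K$, and set
$$
T:=Km^2,\qquad\epsilon:=e^{-c_0K},\qquad q:=\lceil C_1\epsilon^{-4}\rceil .
$$
The parameters are taken large in the order $C_1$, $K$, $C_0$, $m$. The constant $C_1$ is fixed in Lemma \ref{lem:early}(2). In particular $q$ does not depend on $m$, and $\rho^T=(1+o(1))\epsilon$.

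Given $L$, let $k$ be the integer such that
\begin{equation}\label{eq:k}
1\leq L-\sqrt5\,d-k\ell^2<1+\ell^2 .
\end{equation}
For integers $n_1,\dots,n_p\geq3T$, we consider the sequence $\bk$ with
\begin{equation}\label{eq:sequence}
k_0=k,\qquad k_{T+n_1+\dots+n_j}=q\quad(1\leq j\leq p),
\end{equation}
and with all other entries equal to $0$. The $k$ twists at time $0$ bring $M(\bk)$ within a bounded distance of $L$. The later twists provide the fine tuning.

\subsection{Distant twists}

On symmetric positive functions of $\mu_-$-mean $1$, define
$$
\hat J(W):=J_-^qW\big/\,\overline{J_-^qW},\qquad\Psi_n(W):=B_-^n\hat J(W).
$$
For the sequence \eqref{eq:sequence}, the function $W_T$ is proportional to $\Psi_{n_1}\cdots\Psi_{n_p}(\one)$. Consider the convex cone
$$
\cK:=\{s(f+u)\,;\ s\geq0,\ \|u\|\leq\epsilon^2\},
$$
and write $W\preceq W'$ if $W'-W\in\cK$. Let $\cD$ be the set of symmetric functions $W$ of mean $1$ such that $\one\preceq W$ and $\|W-\one\|\leq C_2q\epsilon^3/m$. Here $C_2$ is a large constant depending only on the chain.

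\begin{lemma}\label{lem:cone}
For any $n\geq3T$ the following holds.
\begin{enumerate}
\item $\Psi_n(\one)-\one=s_n(f+O(\epsilon^6))$, where $s_n\asymp q\rho^n/m$ is positive.
\item If $W,W'\in\cD$ and $W'-W=s(f+u)$ with $s>0$ and $\|u\|\leq\epsilon^2$, then $\Psi_n(W')-\Psi_n(W)=s'(f+O(\epsilon^6))$, where $s'\asymp\rho^ns$ is positive.
\item $\Psi_n$ maps $\cD$ into itself and preserves the relation $\preceq$ on $\cD$.
\item $\Psi_n(\one)\preceq\Psi_{n+1}\Psi_{3T}(\one)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $g:=\hat J(\one)-\one$ is a multiple of $\chi-\bar\chi\one$, with positive coefficient $\asymp q$. So $\|g\|_1=O(q)$, and $\lambda(g)\asymp q/m$ is positive. By Lemma \ref{lem:slow},
\begin{equation}\label{eq:Psi}
\Psi_n(\one)-\one=\rho^n\lambda(g)f+O(\rho^{3n}q/m),
\end{equation}
and $\rho^{2n}=O(\epsilon^6)$.

(2) Set $U=W'-W$, so that $\bar U=0$ and $\|U\|=O(s)$. We have $\|J_-^qU-U\|_1=O(qs)$. The means of $J_-^qW$ and $J_-^qW'$ are $1+O(q/m)$, and they differ by $O(qs/m)$. Finally $\|J_-^qW\|_1=O(m)$. Hence $g':=\hat J(W')-\hat J(W)$ satisfies $\|g'-U\|_1=O(qs)$. It has mean zero, and
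$$
\|g'\|_1=O(ms),\qquad\lambda(g')=s\big(1+O(\epsilon^2)+O(q/m)\big).
$$
Lemma \ref{lem:slow} gives $B_-^ng'=\rho^n\lambda(g')f+O(\rho^{3n}s)$.

(3) By (2), $\Psi_n$ preserves $\preceq$. For $W\in\cD$, parts (1) and (2) give $\one\preceq\Psi_n(\one)\preceq\Psi_n(W)$ and
$$
\|\Psi_n(W)-\one\|=O(q\epsilon^3/m)+O(\epsilon^3)\|W-\one\| .
$$

(4) By (1) and (2),
$$
\Psi_{n+1}\Psi_{3T}(\one)-\Psi_{n+1}(\one)=s'(f+O(\epsilon^6)),\qquad s'\asymp\epsilon^3\rho^nq/m .
$$
On the other hand $1-\rho=O(m^{-2})$, so \eqref{eq:Psi} gives
$$
\Psi_n(\one)-\Psi_{n+1}(\one)=O\big((m^{-2}+\epsilon^6)\rho^nq/m\big)=O(\epsilon^3s').
$$
The difference of these two expressions is $s'(f+O(\epsilon^3))$, which lies in $\cK$.
\end{proof}

\subsection{The blocks before time $T$}

The heights in the blocks $n<T$ do not depend on $n_1,\dots,n_p$. The area, and the product of any side $e$ in these blocks, are linear forms in $W=W_T$ with non-negative coefficients. We denote them by $S(W)$ and $P_e(W)$. By \eqref{eq:cost},
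\begin{equation}\label{eq:S}
S(W)=\cA(\one,J_-^kB_-^TW)=\mu_-(W)+k\ell\,\gamma(B_-^TW).
\end{equation}
For any positive function $W$ set
$$
F(W):=\sup_e\frac{S(W)}{P_e(W)} .
$$
The function $F$ is invariant under scaling. Since the coefficients are non-negative,
\begin{equation}\label{eq:lip}
F(W')\leq F(W)\cdot\frac{\max(W'/W)}{\min(W'/W)},
\end{equation}
so $F$ is continuous.

\begin{lemma}\label{lem:early}
The following holds.
\begin{enumerate}
\item $F(W)\leq L$ whenever $\|W-\one\|\leq r:=1/(20d)$.
\item $F(\Psi_{3T}(\one))>L$.
\item If $W,W'\in\cD$ satisfy $W\preceq W'$ and $F(W)>L$, then $F(W')>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:lower}, \eqref{eq:S} and \eqref{eq:k} we have $F(\one)\leq\sqrt5\,d+k\ell^2\leq L-1$. Since $L\leq6d$, the inequality \eqref{eq:lip} gives $F(W)\leq(L-1)(1+3r)\leq L$.

(2) Let $W=\Psi_{3T}(\one)$. By Lemma \ref{lem:cone}(1),
$$
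B_-^TW=\Psi_{4T}(\one)=\one+s(f+O(\epsilon^6)),\qquad s\asymp q\epsilon^4/m\asymp C_1/m .
$$
By Lemma \ref{lem:slow}(3) we get $\gamma(B_-^TW)\geq\ell$, so $S(W)\geq\sqrt5\,d+k\ell^2$. The side $e_0$, taken at the beginning of block $0$, has product $(B_-^TW)(e_0)\leq1-s/3$. Hence
$$
F(W)\geq\sqrt5\,d+k\ell^2+\sqrt5\,ds/3 .
$$
We choose $C_1$, depending only on the chain, so that the last term exceeds $1+\ell^2$. Then \eqref{eq:k} gives the claim.

(3) Choose $e$ such that the linear form $\psi:=S-LP_e$ is positive at $W$. By (1), $\psi\leq0$ on the ball of radius $r$ around $\one$. So $b:=-\psi(\one)$ is positive, and $|\psi(u)|\leq b\|u\|/r$ for every $u$.

Write $W=\one+s(f+u)$ with $\|u\|\leq\epsilon^2$. Then $s>0$ and $s=O(q\epsilon^3/m)$, so $s\epsilon^2/r=O(C_1\epsilon)$. From $\psi(W)>0$ we get $\psi(f+u)>b/s$. Therefore, for any $u'$ with $\|u'\|\leq\epsilon^2$,
$$
\psi(f+u')>\frac bs\Big(1-\frac{2s\epsilon^2}r\Big)>0 .
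$$
Thus $\psi\geq0$ on $\cK$, and $\psi(W')>0$.
\end{proof}

\subsection{The blocks after time $T$}

\begin{lemma}\label{lem:late}
For any sequence \eqref{eq:sequence}, every side $e$ in a block $n\geq T$ satisfies $\cA(H_0,W_0)/\pr(e)\leq L$.
\end{lemma}

\begin{proof}
For a positive symmetric function $H$, define
$$
\ex(H):=\frac{\mu_+(H)}{\min H}-\sqrt5\,d,\qquad R(H):=\frac{\max H}{\min H}.
$$
Note that $\ex(H)\asymp\|H/\min H-\one\|_1$. We have three facts.
\begin{enumerate}
\item[(a)] $B_+$ increases neither $\ex$ nor $R$, since it is an averaging operator preserving $\mu_+$.
\item[(b)] If $n\geq T$ and $\ex(H)\leq12d$, then $\ex(B_+^nH)\leq\ex(H)/2$ and $R(B_+^nH)\leq2$. Indeed, apply Lemma \ref{lem:slow} to $H/\min H-\one$. It gives $R(B_+^nH)-1\leq\epsilon'\ex(H)/m$, where $\epsilon'$ is as small as we like if $K$ is large.
\item[(c)] If $R(H)\leq2$, then $\ex(J_+^qH)\leq\ex(H)+2q\ell^2$ by \eqref{eq:cost}, and $R(J_+^qH)=O(q)$.
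\end{enumerate}
The same definitions and facts apply to $W$, with $\mu_-$, $B_-$ and $J_-$.

We have $\ex(J_+^k\one)\leq k\ell^2\leq6d$, and the non-zero entries of $\bk$ are at least $3T$ apart. Induction on these entries, forward for $H$ and backward for $W$, shows that for all $n\geq T$
$$
\ex(H_n)\leq\tfrac12k\ell^2+4q\ell^2,\qquad\ex(W_n)\leq4q\ell^2,\qquad R(H_n),R(W_n)=O(q).
$$
Let $H$ and $W$ be $H_n$ and $W_{n+1}$ divided by their minima. By \eqref{eq:lower} and \eqref{eq:cost}, the ratio in the statement is at most
\begin{align*}
\cA(H,J_-^{k_n}B_-W)&=\cA(H,\one)+\cA\big(H,B_-(W-\one)\big)+k_n\gamma(H)\gamma(B_-W)\\
&\leq\sqrt5\,d+\ex(H)+R(H)\ex(W)+O(q^3)\\
&\leq\sqrt5\,d+\tfrac12k\ell^2+O(q^3).
\end{align*}
If $C_0$ is large in terms of $q$, this is at most $\sqrt5\,d+k\ell^2\leq L$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
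We choose $n_1,n_2,\dots\geq3T$ inductively, so that the maps $\Theta_p:=\Psi_{n_1}\cdots\Psi_{n_p}$ satisfy
\begin{equation}\label{eq:greedy}
F(\Theta_p(\one))\leq L<F(\Theta_p\Psi_{3T}(\one)).
\end{equation}
For $p=0$ this is Lemma \ref{lem:early}(1) and (2). Assume that \eqref{eq:greedy} holds for $p$. If the first inequality is an equality, we stop. Otherwise, since $\Psi_n(\one)\to\one$, there is $n\geq3T$ with
$$
F(\Theta_p\Psi_{n+1}(\one))\leq L<F(\Theta_p\Psi_n(\one)).
$$
Set $n_{p+1}:=n+1$. By Lemma \ref{lem:cone}(3) and (4), we have $\Theta_p\Psi_n(\one)\preceq\Theta_{p+1}\Psi_{3T}(\one)$. Then Lemma \ref{lem:early}(3) gives \eqref{eq:greedy} for $p+1$.

If the process does not stop, Lemma \ref{lem:cone}(2) shows that $\|\Theta_p\Psi_{3T}(\one)-\Theta_p(\one)\|\to0$. By \eqref{eq:lip} and \eqref{eq:greedy} we get $F(\Theta_p(\one))\to L$. Finally, by Lemma \ref{lem:late}, the sequence \eqref{eq:sequence} defined by $n_1,\dots,n_p$ satisfies $F(\Theta_p(\one))\leq M(\bk)\leq L$.
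\end{proof}

Let $\cC$ be as in Theorem \ref{thmA}. By \S~\ref{sec:examples} it contains a golden origami of degree $d$ all of whose vertices are zeros. The periods of its saddle connections are the primitive vectors of $\Delta$, so the spectrum of its orbit is $d\cL$. Hence $[6d,+\infty)\subset\cL(\cC)$ by Hall's theorem. This proves the Theorem for bounded $d$, and for large $d$ it leaves only the values up to $6d$.

For a principal stratum, apply Proposition \ref{prop:dense} and Lemma \ref{lem:homoclinic} to the principal chain. Since $\cL(\cC)$ is closed, it contains $[\sqrt5\,d+C_0,6d]$.

For a hyperelliptic component, use the hyperelliptic chain with $m=d$, so that $O_m$ has degree $2d$. The surfaces $X$ of Lemma \ref{lem:homoclinic} are symmetric, so they cover deformations $X/\iota\in\cC$ of $O_m/\iota$. These double coverings are branched only over the zeros, so $L(X/\iota)=L(X)/2$. Hence $\cL(\cC)$ contains $[\sqrt5\,d+C_0/2,6d]$. Theorem \ref{thmA} is proved. \qed

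\section{Proof of Theorem \ref{thmB}}\label{sec:proofB}

In this section the implied constants are absolute. Set
$$
\beta:=\varphi^6=9+4\sqrt5,\qquad A:={\rm diag}(\beta,\beta^{-1}).
$$
Let $\Gamma\subset\Delta$ be the sublattice corresponding to $\ZZ[\beta]=\ZZ+8\ZZ[\varphi]$. It is invariant under $A$, it is spanned by $(1,1)$ and $(\beta^{-1},\beta)$, and its covolume is $\beta-\beta^{-1}=8\sqrt5$. Let $\TT:=\RR^2/\Gamma$.

\subsection{A thin set with a Hall ray}

We use the standard coding of a toral automorphism by two-sided expansions. For $\omega\in\{0,\dots,15\}^\ZZ$ set
$$
z(\omega):=\Big(\sum_{n\geq1}\omega_n\beta^{-n},\ -\sum_{n\geq0}\omega_{-n}\beta^{-n}\Big).
$$
If $\sigma$ is the shift, then $Az(\omega)=z(\sigma\omega)+(\omega_1,\omega_1)$. So the points $z(\omega)$ project to an $A$-invariant set $\Lambda\subset\TT$. For any $j$, this set is covered by $16^{2j}$ sets of diameter $O(\beta^{-j})$.

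The points $z(\omega)$ lie in the closed triangle defined by $x\geq0\geq y$ and $x-y\leq17$. On $\Gamma$ the difference $x-y$ is a multiple of $8\sqrt5>17$, so this triangle meets $\Gamma$ only at the origin. Hence there is $\delta_0>0$ such that
\begin{equation}\label{eq:unique}
v\in z(\omega)+\Gamma\ \textrm{ and }\ |v|<\delta_0\quad\Longrightarrow\quad v=z(\omega).
\end{equation}

\begin{lemma}\label{lem:hall}
Let $Y$ be the set of sums $\sum_{n\geq0}\xi_n\beta^{-n}$ with $\xi_n\in\{1,\dots,15\}$, and let $a=\beta/(\beta-1)$. Every number in $[a^2,225a^2]$ is a product of two elements of $Y$.
\end{lemma}

\begin{proof}
This is Hall's argument. The Cantor set $Y$ is obtained from $[a,15a]$ by repeatedly replacing each interval by $15$ subintervals. The ratio of their length to the gap between them is $14/(\beta-15)>3$. Let $I,I'$ be consecutive subintervals of the same interval, and let $J$ be an interval of the same generation with $\min J\leq3\max I$. Then
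$$
(\min I'-\max I)\min J\leq|J|\max I,
$$
which says that the product intervals $IJ$ and $I'J$ meet.

Now let $I_1,\dots,I_{15}$ and $J_1,\dots,J_{15}$ be the subintervals of two intervals $I,J$ of the same generation. The chain $I_1J_1,I_2J_1,I_2J_2,\dots,I_{15}J_{15}$ covers $IJ$, provided that in each pair the ratio of any two points is at most $3$. This holds in the first generation, where $I_i=J_i\subset[i,i+1]$, and it is inherited by subintervals. So any number in $[a,15a]\cdot[a,15a]$ lies in the products of two nested sequences of intervals.
\end{proof}

\begin{lemma}\label{lem:ray}
There is $c_*>0$ such that for every $c\in(0,c_*]$ there exists $z\in\Lambda$ with the following property. The coset $z+\Gamma$ does not meet the vertical axis, and
$$
\liminf_{v\in z+\Gamma,\ |y|\to\infty}\pr(v)=c .
$$
\end{lemma}

\begin{proof}
Take $c_*$ with $2c_*<1/\beta$ and $2\beta\sqrt{2c_*}<\delta_0$. Since $225>\beta$, Lemma \ref{lem:hall} gives $c=\beta^{-p-1}\xi\eta$, with $p\geq1$ and $\xi,\eta\in Y$. Let $\omega_n=1$ for $n\leq0$, followed by the concatenation of the words
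$$
\eta_i\cdots\eta_1\eta_0\,\underbrace{0\cdots0}_{p}\,\xi_0\xi_1\cdots\xi_i,\qquad i=1,2,\dots
$$
Set $z_n:=z(\sigma^n\omega)$ and $z:=z_0$. If $\omega_n$ and $\omega_{n+1}$ are both non-zero, then $\pr(z_n)\geq1/\beta$. At the position just before the $i$-th run of zeros we have $z_n=(\beta^{-p-1}\xi,-\eta)+o(1)$ as $i\to\infty$. During the run $z_{n+1}=Az_n$, so the product does not change. Hence $\liminf_n\pr(z_n)=c$. The vectors $A^{-n}z_n$ belong to $z+\Gamma$ and, along the runs, their heights tend to infinity. So the $\liminf$ in the statement is at most $c$.

Conversely, let $v=(x,y)\in z+\Gamma$ have large height and $\pr(v)\leq2c_*$. Choose $n$ with $\sqrt{2c_*}\leq\beta^{-n}|y|<\beta\sqrt{2c_*}$. Then $n$ is large and $|A^nv|<\delta_0$. By \eqref{eq:unique} we have $A^nv=z_n$, so $\pr(v)=\pr(z_n)$. Finally, if $v$ were on the vertical axis, we would have $A^nv=z_n$ for large $n$. This is impossible, since the first coordinate of $z_n$ is positive.
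\end{proof}

\subsection{Marked tori}

For a finite set $P\subset\TT$, let $D(P)$ be the set of non-zero vectors of $\RR^2$ whose class lies in $P-P$. For $j\geq1$, define the integer $N$ by $\beta^j-\beta^{-j}=8\sqrt5\,N$, and set
$$
G:=N^{-1}\Delta/\Gamma\subset\TT,\qquad|G|=8N^2\asymp\beta^{2j}.
$$
Since $\beta^{2j}-1=8\sqrt5\,N\beta^j$ and $8\Delta\subset\Gamma$, the map $A^{2j}$ fixes $G$ pointwise.

\begin{lemma}\label{lem:marked}
For $j$ large there exists $P\subset G$, with $|P|\geq(1-O(|G|^{-1/30}))|G|$ and $P-P=G$, which has the following property. For every $c\in(0,N^{-2}]$ there is $z\in\TT\setminus P$ such that
$$
\liminf_{t\to+\infty}\tfrac12\sys\big(g_tD(P\cup\{z\})\big)^2=c .
$$
\end{lemma}

\begin{proof}
Let $V_0$ be the set of points of $G$ within distance $2\beta/N$ of $\Lambda$. Since $N\asymp\beta^j$, the covering of $\Lambda$ by $16^{2j}$ sets gives $|V_0|=O(16^{2j})$. So the set $V:=\bigcup_nA^nV_0$ has $O(j16^{2j})$ elements. This is $O(|G|^{29/30})$, because $\log16/\log\beta<0.961$. Set $P:=(G\setminus V)\cup\{0\}$. For $j$ large $|P|>|G|/2$, so $P-P=G$.

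Let $z$ be given by Lemma \ref{lem:ray}. We claim that, for $p\in G\setminus V$, any $v\in z-p+\Gamma$ has $\pr(v)>N^{-2}$. Otherwise, for some $n\in\ZZ$ both coordinates of $A^nv$ would be at most $\beta/N$ in absolute value. Since $A^nz\in\Lambda$, this would give $A^np\in V_0$, a contradiction.

Every vector of $D(P\cup\{z\})$ is, up to sign, either one of these vectors, or a non-zero vector of $N^{-1}\Delta$, or an element of $z+\Gamma$. In the first two cases its product is at least $N^{-2}\geq c$. Thus $z\notin P$, and the Lemma follows from Lemma \ref{lem:ray} and \eqref{eq:vorobets}.
\end{proof}

\subsection{Coverings}

Let $\cC$ be as in Theorem \ref{thmB}. Since $r\geq1/\delta$, we may assume that there are at least three zeros and that the genus is at least $4$. By \cite{KZ}, the stratum is then connected if some $k_i$ is odd. Otherwise it has two components, distinguished by the parity of the spin structure.

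\begin{lemma}\label{lem:cover}
Let $P'\subset\TT$ be a set of $b\geq2$ points, with $d>3\kappa b$, and let $n:=\lfloor d/b\rfloor+\kappa$. There is a covering $X\to\TT$ of degree $n$, branched over $P'$, such that $X\in\cC$ and
\begin{equation}\label{eq:sys}
\sys(hX)=\sys(hD(P'))\qquad\textrm{for all }h\in\sltwor .
\end{equation}
\end{lemma}

\begin{proof}
Distribute the numbers $k_i+1$ among the points of $P'$, assigning each in turn to a point whose current total is minimal. The final totals differ by at most $\kappa$, so they lie in $[d/b-\kappa,n]$. In particular they exceed $n/2$. For $p\in P'$, choose a permutation $\theta_p$ of $n$ letters whose non-trivial cycles have the lengths assigned to $p$. Each $\theta_p$ moves more than $n/2$ letters, so we can arrange that every letter is moved by some $\theta_p$.

The product of the $\theta_p$ is even, because $\sum k_i$ is even. By a theorem of Bertram \cite{Bertram}, any even permutation of $n\geq8$ letters is a product of two $l$-cycles whenever $\lfloor3n/4\rfloor\leq l\leq n$. Hence it is a commutator $[\alpha,\alpha']$ with $\alpha$ an $l$-cycle. These permutations define a covering $X\to\TT$ with local monodromies $\theta_p$, and with monodromy $\alpha$ along a closed geodesic $c$ of $\TT\setminus P'$. If the stratum is connected, we take $l=n$. Then $X$ is connected and lies in $\cC$.

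If all $k_i$ are even, we take $l=n-2$. Every letter lies in a cycle of length at least $3$ of some $\theta_p$, so $\alpha$ and the $\theta_p$ generate a transitive group. Thus the preimage of $\TT\setminus c$ is connected. The two fixed points of $\alpha$ give two closed lifts $c_1,c_2$ of $c$, whose union does not separate $X$. Cut $X$ along them and reglue crosswise. We obtain a connected covering $X'$ with the same branching. We claim that $X$ and $X'$ have opposite parities, so that one of them lies in $\cC$.

The parity is the Arf invariant of the quadratic form ${\rm q}$ on mod $2$ homology given by ${\rm q}={\rm ind}+1$ on smooth simple closed curves avoiding the zeros, where ${\rm ind}$ is the winding number \cite{KZ}. In the cut surface, choose a five-holed sphere bounded by the four curves $c_i^\pm$ and by one more curve. Its complement contributes equally to the two invariants. Inside it, choose simple arcs $b_i$ from $c_i^+$ to $c_i^-$ which cross each other exactly once. We take them orthogonal to the boundary, with all endpoints over one point of $c$.

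In $X$, the pairs $(c_1,b_1)$ and $(c_2,b_2+c_1)$ form a symplectic basis of the remaining part. Since ${\rm q}(c_i)=1$, they contribute ${\rm q}(b_1)+{\rm q}(b_2)+1$. In $X'$, the oriented smoothing of the crossing gives two disjoint simple closed curves, dual to the two reglued geodesics. The sum of their winding numbers is ${\rm ind}(b_1)+{\rm ind}(b_2)$, so the contribution is ${\rm q}(b_1)+{\rm q}(b_2)$. This proves the claim.

It remains to prove \eqref{eq:sys}. Every saddle connection projects to a segment between points of $P'$, which gives one inequality. Conversely, a shortest vector of $hD(P')$ is realized by a segment between two marked points, with no marked point in its interior. More than half of its $n$ lifts start at a zero, and more than half end at a zero. So one of them is a saddle connection.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmB}}

Choose $j$ such that $|G|\asymp(d/\kappa)^{30/31}$, and let $P$ be as in Lemma \ref{lem:marked}. If $\delta$ is small, then $j$ is large and $b:=|P|+1$ satisfies $d>3\kappa b$. Let $z_0\in\TT$ be a point whose two coordinates in a basis of $\Gamma$ are, together with $1$, rationally independent. Let $X_0\in\cC$ be given by Lemma \ref{lem:cover} for $P'=P\cup\{z_0\}$, and let $\cM$ be the closure of $\sltwor\cdot X_0$. All surfaces in $\cM$ have area $8\sqrt5\,n$. Set
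$$
t_0:=8\sqrt5\,nN^2=\sqrt5\,n|G| .
$$
Since $n\leq d/|P|+\kappa$, we have
$$
t_0\leq\sqrt5\,d\,\Big(1+O(|G|^{-1/30})+\frac\kappa d|G|\Big)=\sqrt5\,d\,\big(1+O((\kappa/d)^{1/31})\big).
$$

We first prove that $\cL(\cM)\subset[t_0,+\infty)$. Let $X=\lim h_iX_0$ be a point of $\cM$. Since $P-P=G$, Equation \eqref{eq:sys} gives $\sys(hh_iX_0)\leq\sys(hh_iN^{-1}\Delta)$ for all $h$. By Mahler's criterion, the lattices $h_iN^{-1}\Delta$ accumulate at a lattice $\Delta'$ of covolume $\sqrt5/N^2$. Then $\sys(g_tX)\leq\sys(g_t\Delta')$ for all $t$. Hurwitz's theorem says that $\liminf_t\frac12\sys(g_t\Delta')^2\leq N^{-2}$. Therefore $L(X)\geq t_0$.

Conversely, fix $L\geq t_0$ and set $c:=8\sqrt5\,n/L\leq N^{-2}$. Let $z$ be the point given by Lemma \ref{lem:marked}. The elements of $\sltwor$ which preserve $\Gamma$ and fix $G$ pointwise form a group, which contains powers of both elementary unipotent automorphisms of $\Gamma$. By Kronecker's theorem, the orbit of $z_0$ under this group is dense in $\TT$. Choose $h_i$ in the group with $h_iz_0\to z$. Since $z\notin P$, Equation \eqref{eq:sys} gives, for every $h$,
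$$
\sys(hh_iX_0)=\sys\big(hD(P\cup\{h_iz_0\})\big)\longrightarrow\sys\big(hD(P\cup\{z\})\big)>0 .
$$
So the surfaces $h_iX_0$ stay in a compact subset of the stratum, and they accumulate at some $X\in\cM$. This surface satisfies $\sys(g_tX)=\sys(g_tD(P\cup\{z\}))$ for all $t$. Hence $L(X)=8\sqrt5\,n/c=L$. Theorem \ref{thmB} is proved. \qed

\end{document}
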